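\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=cyan]{hyperref}

\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem*{thmB}{Theorem \ref{Bernoulli}}
\newtheorem*{thmG}{Theorem \ref{Gap}}
\newtheorem*{thmH}{Theorem \ref{HF}}
\theoremstyle{definition}
\newtheorem{eg}{Example}
\newtheorem{qn}{Question}

\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\car}{\curvearrowright}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ol}{\overline}
\newcommand{\tl}{\triangleleft}
\DeclareMathOperator{\SL}{SL}

\title{Essentially countable quotients are never universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that the universal countable Borel equivalence relation $E_\infty$
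  is not Borel bireducible with the coset equivalence relation $G/H$
  of any subgroup $H$ of any Polish group $G$.
  If $H$ is normal and $G/H$ is essentially countable,
  then no non-atomic probability measure preserving action with spectral gap
  is Borel reducible to $G/H$.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the countable Borel equivalence relations which can be realized as coset spaces.
For a Polish group $G$ and a subgroup $H\le G$,
we write $G/H$ for the equivalence relation on $G$ whose classes are the left cosets of $H$.
We put no assumption on $H$;
in particular, it may be uncountable.

Many of the benchmarks in the theory of Borel reducibility are coset relations by definition,
among them $E_0$, $E_1$, $E_2$, $E_3$, $\R^\N/c_0$ and $\R^\N/\ell^p$.
Coset relations also occur as the groups with a Polish cover of definable homological algebra \cite{Lup22b},
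and for Polishable subgroups their potential Borel classes are now completely known \cite{HKL98,Lup22a}.
One benchmark is missing from this list,
namely the universal countable Borel equivalence relation $E_\infty$.
It is natural to ask whether it can be added,
that is, whether some $G/H$ is Borel bireducible with $E_\infty$.

The answer is known to be negative under restrictions on $H$.
If $H$ is countable,
then $G/H$ comes from a free action,
so it is not universal by a theorem of Thomas \cite{Tho09}.
If $H$ is countable and normal,
then $G/H$ is even hyperfinite,
as shown by Frisch and Shinko \cite{FS19}.
Essentially countable actions of an abelian group are essentially hyperfinite
when the group is countable \cite{GJ15},
non-archimedean \cite{DG17},
or locally compact \cite{Cot19},
and Hjorth asked whether this holds for all abelian Polish groups.
Allison \cite{All23} showed that it does not:
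every treeable countable Borel equivalence relation is reducible to an action of $\ell^1$.
So commutativity alone does not force hyperfiniteness,
and to our knowledge,
it was not known whether $G/H$ can be bireducible with $E_\infty$ even for abelian $G$.

We show that this never happens,
and that in fact no Bernoulli shift of a non-amenable group can occur below such a relation:
\begin{thm}\label{Bernoulli}
  Let $G$ be a Polish group and let $H\le G$ be such that $G/H$ is essentially countable.
  Let $\Gamma\car(X,\mu)$ be a Bernoulli shift of a countable non-amenable group.
  Then every Borel homomorphism from $E^X_\Gamma$ to $G/H$ maps a conull set into a single coset.
\end{thm}

\begin{cor}\label{NotUniversal}
  No coset equivalence relation of a subgroup of a Polish group is Borel bireducible with $E_\infty$,
  or with the universal treeable countable Borel equivalence relation.
\end{cor}

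The closest earlier results are those of Hjorth \cite{Hjo05a} and Epstein-Tsankov \cite{ET10},
which show that such Bernoulli shifts are not reducible to modular actions of countable groups.
Our proof first shows that $H$ is Polishable and that its inclusion into $G$ is locally an embedding.
It then follows the deformation and spectral gap strategy of Popa \cite{Pop08}.

For normal subgroups,
the analogue of Hjorth's question asks whether an essentially countable quotient group is essentially hyperfinite.
We do not settle this in general,
but we rule out a much larger class of counterexamples than Theorem \ref{Bernoulli} does:
\begin{thm}\label{Gap}
  Let $G$ be a Polish group and let $N\tl G$ be such that $G/N$ is essentially countable.
  Let $\Gamma\car(X,\mu)$ be a probability measure preserving action with spectral gap,
  where $\mu$ is non-atomic.
  Then $E^X_\Gamma$ is not Borel reducible to $G/N$,
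  even after discarding a null set.
\end{thm}
Here normality cannot be dropped
(see Section \ref{Preliminaries}).
The proof shows that the image of $\mu$ is almost invariant under many translations,
and uses this to build a locally compact local group,
in the spirit of Weil's converse to Haar's theorem.
It concludes with the theorems of van den Dries-Goldbring \cite{DG10} and Frisch-Shinko \cite{FS19}.
The last step also gives a complete answer for two classes of ambient groups:
\begin{thm}\label{HF}
  Let $G$ be a Polish group which is locally compact or non-archimedean,
  and let $N\tl G$.
  If $G/N$ is essentially countable,
  then it is essentially hyperfinite.
\end{thm}

\section{Preliminaries and examples}\label{Preliminaries}
\subsection{Descriptive set theory}
Let $E$ and $F$ be equivalence relations on standard Borel spaces $X$ and $Y$.
A Borel map $f:X\to Y$ is a \textbf{homomorphism} if $xEx'$ implies $f(x)Ff(x')$,
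and a \textbf{reduction} if the converse holds as well.
We call $E$ \textbf{essentially countable} (resp. \textbf{essentially hyperfinite})
if it has a Borel reduction to a countable (resp. hyperfinite) Borel equivalence relation.
We write $E^X_\Gamma$ for the orbit equivalence relation of an action $\Gamma\car X$.
By the Feldman-Moore theorem,
every countable Borel equivalence relation is of this form with $\Gamma$ countable.
Among countable Borel equivalence relations,
hyperfiniteness passes to subrelations,
to preimages under countable-to-one Borel homomorphisms,
and from a Borel set to its saturation
(see \cite{JKL02}).

\subsection{Spectral gap}
Let $\Gamma\car(X,\mu)$ be a measure preserving action of a countable group on a standard probability space.
For a finite symmetric $S\subset\Gamma$,
let $A\zeta := \frac1{|S|}\sum_{s\in S}\zeta\circ s$.
The action has \textbf{spectral gap} if there are such an $S$ and a $\kappa>0$ with
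\begin{equation}\label{gap}
  \kappa\,\Big\|\zeta-\int\zeta\,d\mu\Big\|^2
  \le\ang{(1-A)\zeta,\zeta}
  =\frac1{2|S|}\sum_{s\in S}\|\zeta\circ s-\zeta\|^2
\end{equation}
for all $\zeta\in L^2(X,\mu)$.
Such an action is ergodic.
If $\mu$ is non-atomic,
then $E^X_\Gamma$ is not hyperfinite on any set of positive measure,
since otherwise there would be almost invariant sets of measure $1/2$.

A \textbf{Bernoulli shift} is the shift action $\Gamma\car(B,\beta)^\Gamma$,
where $(B,\beta)$ is a standard probability space.
Its Koopman representation on the functions of mean zero is contained in a multiple of the regular representation.
So if $\Gamma$ is non-amenable,
then a single pair $(S,\kappa)$ satisfies \eqref{gap} for all Bernoulli shifts of $\Gamma$
(see \cite{KT08}).

\subsection{Subgroups of Polish groups}
Let $G$ be a Polish group and let $H\le G$.
A \textbf{core} of $H$ is a closed set $V\subset G$ with $1\in V\subset H$
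such that the sets $V\cap U$,
for $U$ an open neighbourhood of $1$ in $G$,
form a neighbourhood basis at $1$ for a Polish group topology on $H$.
We denote this topology by $\tau$.
It is finer than the subspace topology,
so it has the same Borel sets.

\begin{eg}
  The following illustrate the hypotheses of the theorems:
  \begin{enumerate}
    \item If $H$ is countable, then $\{1\}$ is a core.
      If $H$ is closed, then $H$ is a core.
    \item A line of irrational slope in the torus $\R^2/\Z^2$ has a short arc as a core,
      but it has no core which is a subgroup.
      This is why local groups appear below.
    \item The left translation action $\SL_2(\Z)\car\SL_2(\Z_p)$ has spectral gap,
      by Selberg's theorem,
      and inversion identifies its orbit equivalence relation with $\SL_2(\Z_p)/\SL_2(\Z)$.
      Thus Theorem \ref{Gap} fails for non-normal subgroups.
  \end{enumerate}
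\end{eg}

\section{Proofs}
We begin with the structure of the subgroup.
When $H$ is known to be Polishable,
the following is a consequence of Hjorth's theorem on stormy actions \cite{Hjo05b}.
The fusion argument below is of the kind used by Kechris-Louveau \cite{KL97} and Solecki \cite{Sol09}.

\begin{prop}\label{Core}
  Let $G$ be a Polish group and let $H\le G$.
  If $G/H$ is essentially countable,
  then $H$ has a core.
\end{prop}

\begin{proof}
  Let $\theta:G\to Y$ be a Borel reduction from $G/H$ to $E^Y_\Sigma$,
  where $Y$ is Polish and $\Sigma$ is countable.
  Fix dense open sets $D_n\subset G$ such that $\theta$ is continuous on $C:=\bigcap_n D_n$.
  Throughout,
  the letter $O$ denotes a nonempty open subset of $G$.
  For $\sigma\in\Sigma$,
  let
  \[
    P(O,\sigma) := \{h\in G:\theta(gh)=\sigma\cdot\theta(g)\text{ for comeager many }g\in O\},
  \]
  and let $P(O):=P(O,1)$.
  These are subsets of $H$,
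  and they grow as $O$ shrinks.
  They are closed in $G$:
  if $h_n\in P(O,\sigma)$ and $h_n\to h$,
  then for comeager many $g\in O$,
  all of the $gh_n$ and $gh$ lie in $C$,
  and $\theta(gh)=\lim_n\theta(gh_n)=\sigma\cdot\theta(g)$.
  We also have:
  \begin{enumerate}
    \item[(a)] For every $O$,
      the countably many sets $P(O',\sigma)$ with $O'\subset O$ basic cover $H$.
    \item[(b)] If $h,k\in P(O,\sigma)$, then $h^{-1}k\in P(Oh)$.
    \item[(c)] If $v\in P(O)$, $w\in P(O')$ and $Ov\subset O'$, then $vw\in P(O)$.
  \end{enumerate}
  Here (a) follows from the Baire category theorem,
  and (b) and (c) follow from the definition.
  Let $(Q_n)_n$ enumerate the sets $P(O,\sigma)$ with $O$ basic.

  We first claim that there are open sets $O$ and $B$ and an index $n$ such that
  \begin{equation}\label{stuck}
    P(O)\cap B\neq\varnothing,
    \qquad\text{and}\qquad
    P(O')\cap B\subset Q_n\text{ for all }O'\subset O.
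  \end{equation}
  Suppose not.
  Starting from $O_0=B_0=G$ and $h_0=1$,
  we build open sets $O_n$, $B_n$ and points $h_n\in P(O_n)\cap B_n$.
  Given these,
  there are $O'\subset O_n$ and $h_{n+1}\in(P(O')\cap B_n)\setminus Q_n$.
  Take a small neighbourhood $O_{n+1}\subset O'$ of a point of $O'\cap D_n\cap D_nh_{n+1}^{-1}$,
  and a small neighbourhood $B_{n+1}$ of $h_{n+1}$,
  such that
  \[
    \ol{O_{n+1}}\subset O_n\cap D_n,\qquad
    \ol{B_{n+1}}\subset B_n\setminus Q_n,\qquad
    O_{n+1}B_{n+1}\subset D_n,
  \]
  and such that both have diameter less than $2^{-n}$ in a fixed complete metric.
  Let $g\in\bigcap_n O_n$ and $h\in\bigcap_n B_n$.
  Then $g,gh\in C$,
  and $h\notin\bigcup_n Q_n=H$.
  Pick $g_n\in O_n\cap C\cap Ch_n^{-1}$ with $\theta(g_nh_n)=\theta(g_n)$.
  By continuity we get $\theta(gh)=\theta(g)$,
  so $h\in H$,
  a contradiction.

  Fix $O$, $B$ and $n$ as in \eqref{stuck},
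  and fix $h\in P(O)\cap B$.
  Since $h\in Q_n$,
  by (b) there is some $O^*$ such that $V:=P(O^*)$ contains $h^{-1}Q_n$.
  If $O'\subset Oh$ and $z\in P(O')\cap h^{-1}B$,
  then $hz\in P(O'h^{-1})\cap B\subset Q_n$ by (c).
  Thus
  \begin{equation}\label{inV}
    P(O')\cap h^{-1}B\subset V\quad\text{for all }O'\subset Oh.
  \end{equation}
  We will show that $V$ is a core,
  using the following:

  \begin{lem}\label{Absorb}
    \leavevmode
    \begin{enumerate}
      \item Every nonempty set $K\subset H$ which is closed in $G$
        has a nonempty relatively open subset $K'$ with $K'^{-1}K'\subset V$.
      \item For every $O'$,
        there is a neighbourhood $U$ of $1$ in $G$ with $P(O')\cap U\subset V$.
    \end{enumerate}
  \end{lem}

  \begin{proof}
    For (1),
    choose $O_1$ and an open set $B_1$ meeting $K$
    such that $O_1B_1\subset Oh$ and $B_1^{-1}B_1\subset h^{-1}B$.
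    By (a) and the Baire category theorem in $K\cap B_1$,
    some $P(O',\sigma)$ with $O'\subset O_1$ contains a nonempty relatively open set $K'\subset K\cap B_1$.
    For $p,q\in K'$,
    we have $p^{-1}q\in P(O'p)\cap h^{-1}B$ by (b),
    so $p^{-1}q\in V$ by \eqref{inV}.

    For (2),
    choose $O''$ and an open neighbourhood $U_0$ of $1$ with $O''U_0\subset O'$.
    Apply (1) to the closure $K$ of $P(O'')\cap U_0$,
    and write $K'=K\cap B_2$ with $B_2$ open.
    Pick $a\in P(O'')\cap U_0\cap B_2$,
    and let $U:=a^{-1}(U_0\cap B_2)$.
    If $z\in P(O')\cap U$,
    then $az\in P(O'')$ by (c).
    So $a,az\in K'$,
    and thus $z\in V$.
  \end{proof}

  Choose $O'$ and a neighbourhood $U$ of $1$ with $O'U^{-1}\subset O^*$.
  For $v,w\in V\cap U$,
  we have $v^{-1}w\in P(O^*v)\subset P(O')$ by (b).
  So by Lemma \ref{Absorb}(2),
  $v^{-1}w\in V$ whenever $v,w\in V$ are close enough to $1$.

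  Next let $k\in H$.
  By (a),
  $k\in P(O',\sigma)$ for some $O'\subset O^*$ and some $\sigma$.
  Choose $O''$ and a neighbourhood $U$ of $1$ with $O''U\subset O'$.
  For $v\in V\cap U$ and comeager many $g\in O''$,
  \[
    \theta(gvk)=\sigma\cdot\theta(gv)=\sigma\cdot\theta(g)=\theta(gk),
  \]
  so $k^{-1}vk\in P(O''k)$.
  By Lemma \ref{Absorb}(2) again,
  $k^{-1}vk\in V$ whenever $v\in V$ is close enough to $1$.
  Hence the sets $V\cap U$ form a neighbourhood basis at $1$ for a metrizable group topology $\tau$ on $H$.

  For each $U$,
  countably many left translates of $V\cap U$ cover $Q_n$.
  Indeed,
  remove from $Q_n$ all relatively open sets which are so covered.
  By the Lindel\"of property their union is so covered,
  and by Lemma \ref{Absorb}(1) the closed set which remains is empty.
  Thus $\tau$ is separable.
  Finally,
  if $U$ is open and $(V\cap U)^{-1}(V\cap U)\subset V$,
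  then $\tau$ agrees with the topology of $G$ on $V\cap U$,
  which is a $G_\delta$ subset of $G$.
  So $\tau$ is separable, metrizable and locally Polish,
  and therefore Polish.
\end{proof}

We can now prove the first main theorem.
\begin{thmB}
  Let $G$ be a Polish group and let $H\le G$ be such that $G/H$ is essentially countable.
  Let $\Gamma\car(X,\mu)$ be a Bernoulli shift of a countable non-amenable group.
  Then every Borel homomorphism from $E^X_\Gamma$ to $G/H$ maps a conull set into a single coset.
\end{thmB}

\begin{proof}
  Let $f:X\to G$ be a Borel homomorphism,
  let $V$ be a core of $H$,
  and let $(S,\kappa)$ satisfy \eqref{gap} for all Bernoulli shifts of $\Gamma$.
  For $s\in S$,
  let $\alpha_s(x):=f(x)^{-1}f(sx)\in H$.
  Fix $0<\delta<\min(1/3,2\kappa/9)$.
  By Lusin's theorem,
  there is a compact set $X_0\subset X$ with $\mu(X_0)>1-\delta$
  on which $f$ is continuous and each $\alpha_s$ is $\tau$-continuous.

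  By compactness,
  there are an open neighbourhood $R$ of the diagonal in $X_0\times X_0$
  and open neighbourhoods $U_1$ and $U$ of $1$ in $G$
  such that for all $(x,y)\in R$ and $s\in S$,
  \[
    \alpha_s(y)^{-1}(V\cap U_1)\alpha_s(x)\subset V,\qquad
    f(y)^{-1}Uf(x)\subset U_1,\qquad
    f(y)f(x)^{-1}\in U.
  \]
  (Arrange the three conditions in this order,
  shrinking $R$ each time.)
  For $x,y\in X$,
  let
  \[
    D(x,y):=\{u\in U:f(y)^{-1}uf(x)\in V\}.
  \]
  This is a closed subset of $U$.
  It meets an open set $O\subset U$ iff $f(y)vf(x)^{-1}\in O$
  for some $v$ in a fixed countable dense subset of $V$,
  so $D$ is a Borel map to the Effros Borel space of $U$.

  Let $(x,y)\in R$.
  Then $D(x,y)$ contains $f(y)f(x)^{-1}$,
  so it is nonempty.
  If $u\in D(x,y)$,
  then $v:=f(y)^{-1}uf(x)$ lies in $V\cap U_1$,
  so
  \[
    f(sy)^{-1}uf(sx)=\alpha_s(y)^{-1}v\alpha_s(x)\in V.
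  \]
  Thus $D(x,y)\subset D(sx,sy)$.
  Since $S$ is symmetric,
  equality holds if also $(sx,sy)\in R$.

  For $m\ge1$,
  let $\lambda_m$ be the law of $(x,y)$,
  where $x$ has law $\mu$,
  and $y$ is obtained from $x$ by resampling each coordinate independently with probability $1/m$.
  Then $\Gamma\car(X\times X,\lambda_m)$ is a Bernoulli shift.
  By approximation with cylinder sets,
  $\lambda_m(Z\times Z)\to\mu(Z)$ for every Borel $Z\subset X$.
  Since $R$ contains $\bigcup_i Z_i\times Z_i$ for some finite Borel partition $(Z_i)_i$ of $X_0$,
  we can fix $m$ with $\lambda_m(R)>1-\delta$.

  For each $s\in S$,
  we have $D(x,y)=D(sx,sy)$ outside a set of $\lambda_m$-measure $2\delta$.
  So by \eqref{gap},
  if the $D$-preimage of a Borel set has measure $a$,
  then $a(1-a)\le\delta/\kappa<2/9$,
  that is, $a\notin[1/3,2/3]$.
  Hence $D$ takes a single value with probability greater than $2/3$.
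  This value is taken somewhere on $R$,
  so it has an element $u$.
  The set
  \[
    \{(x,y):f(y)H=uf(x)H\}
  \]
  is $\Gamma$-invariant and has positive $\lambda_m$-measure,
  so it is $\lambda_m$-conull.

  Now let $x$ and $y$ be independent with law $\mu$,
  and independently give each $\gamma\in\Gamma$ a uniformly random label in $\{1,\ldots,m\}$.
  Let $x_j$ agree with $y$ on the coordinates with label at most $j$,
  and with $x$ elsewhere.
  Each pair $(x_j,x_{j+1})$ has law $\lambda_m$,
  and we have $x_0=x$ and $x_m=y$.
  So $f(y)H=u^mf(x)H$ almost surely.
  By Fubini's theorem,
  the coset $f(y)H$ is constant on a conull set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{NotUniversal}]
  Let $X$ be the free part of the shift $F_2\car 2^{F_2}$,
  which is conull for the uniform product measure.
  Then $E^X_{F_2}$ is treeable,
  so it is Borel reducible to both of the relations in the statement.
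  If $G/H$ were bireducible with either of them,
  then $G/H$ would be essentially countable,
  and there would be a Borel reduction from $E^X_{F_2}$ to $G/H$.
  Extending it by a constant to $2^{F_2}$ contradicts Theorem \ref{Bernoulli},
  since the orbits are null.
\end{proof}

We turn to normal subgroups.
From now on,
let $N\tl G$ be such that $G/N$ is essentially countable,
and let $V$ be a core of $N$.
We will divide a neighbourhood of the identity by $V$.

Each $g\in G$ acts on $(N,\tau)$ by a Borel automorphism,
which is therefore continuous,
and each map $g\mapsto gng^{-1}$ is Borel.
So the conjugation action of $G$ on $(N,\tau)$ is jointly continuous
(see \cite[9.10, 9.16]{Kec95}).
Hence there is a symmetric open neighbourhood $U_0$ of $1$ in $G$ such that
\begin{equation}\label{local}
  v^{-1}w\in V\quad\text{and}\quad gvg^{-1}\in V
  \qquad\text{for all }v,w\in V\cap U_0\text{ and }g\in U_0.
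\end{equation}
Fix symmetric open neighbourhoods $U$ and $U_1$ of $1$ with $U^4\subset U_0$ and $U_1^{20}\subset U$.
For $g,h\in U$,
write $g\approx h$ if $g^{-1}h\in V$.
By \eqref{local},
this is an equivalence relation on $U$ which respects inverses,
as well as products that stay in $U$.
It is closed,
and the saturation of an open set is open.
So $L:=U/{\approx}$ is a second countable Hausdorff space,
and the quotient map $\pi:U\to L$ is open.

Let $L_k:=\pi(U_1^k)$.
The operations of $G$ induce a continuous inversion on $L$
and continuous products $L_j\times L_k\to L_{j+k}$ for $j+k\le20$,
and these satisfy the group laws.
Every product written below falls in this range.
Let $\Pi:=\pi(N\cap U)$.
Then:
\begin{enumerate}
  \item[(i)] $\Pi$ is countable,
    since $\pi$ is $\tau$-locally constant on $N\cap U$.
  \item[(ii)] For $g,h\in U_1^2$,
    we have $gN=hN$ iff $\pi(h)\pi(g)^{-1}\in\Pi$.
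  \item[(iii)] Each $p\in\Pi\cap L_4$ commutes with a neighbourhood of $1$ in $L$.
    Indeed,
    $p=\pi(n)$ for some $n\in N\cap U_1^4$,
    and by continuity of conjugation,
    $gng^{-1}\approx n$ for all $g$ close to $1$.
\end{enumerate}
Property (iii) is a local form of the openness of centralizers used in \cite{FS19}.

By a \textbf{local subgroup} of $L$,
we mean a symmetric set $M\ni1$
for which there is a symmetric open set $W$ with $M\subset W\subset L_2$ and $MM\cap W\subset M$.

\begin{prop}\label{LocallyCompact}
  Let $M$ be a locally compact local subgroup of $L$.
  Then there is a relatively open neighbourhood $M'$ of $1$ in $M$
  on which the equivalence relation $qp^{-1}\in\Pi$ is hyperfinite.
\end{prop}

\begin{proof}
  With the product restricted to the pairs $(p,q)$ with $pq\in W$,
  the space $M$ is a locally compact local group.
  By \cite{DG10},
  every locally compact local group is locally isomorphic to a topological group.
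  So we can identify a symmetric open neighbourhood $M_0$ of $1$ in $M$
  with an open neighbourhood of $1$ in a topological group $\widetilde M$,
  compatibly with inverses and with products that stay in $M_0$.
  We may assume that $M_0$ generates $\widetilde M$,
  which is then locally compact and Polish.

  Let $M'$ be a symmetric open neighbourhood of $1$ in $M$ with $M'M'\subset M_0$,
  and let $\Lambda\le\widetilde M$ be generated by $\Pi\cap M_0$.
  Then $\Lambda$ is countable by (i).
  By (iii),
  every element of $\Lambda$ has an open centralizer in $\widetilde M$,
  and hence a countable conjugacy class.
  Frisch and Shinko \cite[\S3]{FS19} proved that
  if a countable subgroup of a Polish group consists of elements with countable conjugacy classes,
  then its translation action is hyperfinite.
  So $\Lambda\car\widetilde M$ is hyperfinite,
  and our relation on $M'$ is contained in its orbit equivalence relation.
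\end{proof}

\begin{thmH}
  Let $G$ be a Polish group which is locally compact or non-archimedean,
  and let $N\tl G$.
  If $G/N$ is essentially countable,
  then it is essentially hyperfinite.
\end{thmH}

\begin{proof}
  If $G$ is locally compact,
  then so is $L$,
  and we apply Proposition \ref{LocallyCompact} to $M=L_1$.
  If $G$ is non-archimedean,
  then we can take $U=U_1$ to be an open subgroup.
  In that case $L$ is a Polish group and $\Pi$ is a countable normal subgroup,
  so $L/\Pi$ is hyperfinite by \cite{FS19}.
  Either way,
  by (ii) there is an open neighbourhood $U'$ of $1$ on which $G/N$ is essentially hyperfinite.

  Let $c:G\to G$ be a Borel selector for the cosets of $\ol N$.
  Let $n(g)$ be the first element of a fixed dense sequence in $N$ with $c(g)^{-1}g\,n(g)\in U'$.
  Then $g\mapsto(c(g),c(g)^{-1}g\,n(g))$ is a Borel reduction
  from $G/N$ to the product of equality on $G$ with the restriction of $G/N$ to $U'$.
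  This product is essentially hyperfinite.
\end{proof}

In general $L$ need not be locally compact.
We now show that an action with spectral gap would produce a locally compact local subgroup.

\begin{thmG}
  Let $G$ be a Polish group and let $N\tl G$ be such that $G/N$ is essentially countable.
  Let $\Gamma\car(X,\mu)$ be a probability measure preserving action with spectral gap,
  where $\mu$ is non-atomic.
  Then $E^X_\Gamma$ is not Borel reducible to $G/N$,
  even after discarding a null set.
\end{thmG}

\begin{proof}
  Suppose that $f:X\to G$ is a Borel reduction;
  we freely pass to invariant conull sets.
  By ergodicity,
  $f$ takes values in a single coset of $\ol N$,
  which after a left translation is $\ol N$ itself.
  Multiplying $f(x)$ on the right by an element of $N$ chosen in a Borel way,
  we may assume that $f$ takes values in $U_1$.
  Let $F:=\pi\circ f:X\to L_1$.
  This map is countable-to-one,
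  so there is a Borel map $t:X\to\N$ such that $(F,t)$ is injective.

  Let $\nu:=F_*\mu$.
  By Lusin's theorem,
  $\nu$ is inner regular with respect to compact sets.
  For $u\in L_4$,
  let $u\nu$ be the image of $\nu$ under $p\mapsto up$,
  and let
  \[
    d(u):=\sup\{\nu(K)-u\nu(K):K\subset L\text{ compact}\}
  \]
  be the total variation distance between $\nu$ and $u\nu$.
  By Fatou's lemma,
  each $u\mapsto u\nu(K)$ is upper semicontinuous,
  so $d$ is lower semicontinuous.
  For $0<r\le1/2$,
  let
  \[
    M_r:=\{u\in L_4:d(u)\le r\}.
  \]
  Fix a compact $K\subset L_1$ with $\nu(K)>3/4$.
  If $u\in M_r$,
  then $u\nu(K)>1/4$,
  so $uK$ meets $K$.
  Thus $M_r$ is a closed subset of $KK^{-1}\subset L_2$,
  and so it is compact.
  It is also symmetric,
  and $M_rM_{r'}\subset M_{r+r'}$ whenever $r+r'\le1/2$.

  The main point is that these sets are large:
  \begin{lem}\label{Large}
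    Let $0<r\le 1/2$,
    and let $W_0$ be an open neighbourhood of $1$ in $L$.
    Then for $\nu$-almost every $p$,
    \[
      \nu\{q:qp^{-1}\in M_r\cap W_0\}>0.
    \]
  \end{lem}

  \begin{proof}
    Let $(S,\kappa)$ satisfy \eqref{gap}.
    For $x,y\in X$ and $s\in S$,
    let
    \[
      u(x,y):=F(y)F(x)^{-1},\qquad a_s(x):=F(x)^{-1}F(sx)\in\Pi.
    \]
    Note that if $a_s(x)=a_s(y)$,
    then $u(sx,sy)=u(x,y)$.

    Fix $0<\delta<1/25$ so small that $\eta:=(2\sqrt\delta/\kappa)^{1/2}$ satisfies $2\eta\le r$.
    Take a compact $X_0\subset X$ with $\mu(X_0)>1-\delta$
    on which $F$ is continuous
    and the countably valued maps $t$, $t\circ s$ and $a_s$ are locally constant for all $s\in S$.
    Since $X_0$ is compact and $(F,t)$ is injective,
    there is an open neighbourhood $W\subset W_0\cap L_2$ of $1$ with the following property:
    if $x,y\in X_0$ satisfy $t(x)=t(y)$ and $u(x,y)\in W$,
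    then $a_s(x)=a_s(y)$ and $t(sx)=t(sy)$ for all $s\in S$.
    For a Borel set $B\subset W$,
    let
    \[
      R_B:=\{(x,y)\in X_0^2:t(x)=t(y)\text{ and }u(x,y)\in B\}.
    \]
    Since $S$ is symmetric,
    whenever $(x,y)$ and $(sx,sy)$ both lie in $X_0^2$,
    one of them lies in $R_B$ iff the other does.

    Let $A_2$ be the averaging operator over $S$ for the diagonal action on $L^2(X^2,\mu^2)$,
    and consider the self-adjoint operators
    \[
      T:=1_{X_0}A1_{X_0},\qquad T_2:=1_{X_0^2}A_21_{X_0^2}.
    \]
    By the previous paragraph,
    $T_2$ commutes with multiplication by each $1_{R_B}$.
    We first bound its norm on $L^2(R_W)$ from below.
    Partition $X_0$ into Borel sets $Z_1,\ldots,Z_k$ with $Z_i^2\subset R_W$.
    For $w=(s_1,\ldots,s_n)\in S^n$,
    let $X_w$ be the set of $x\in X_0$ with $s_j\cdots s_1x\in X_0$ for all $j\le n$.
    Let $\mathbb E$ denote the average over $w\in S^n$.
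    For even $n>0$,
    Jensen's inequality for the spectral measure of $T$ gives
    \[
      \mathbb E\,\mu(X_w)=\ang{T^n1,1}\ge\ang{T1,1}^n\ge(1-2\delta)^n.
    \]
    Hence by Cauchy-Schwarz,
    \[
      \ang{T_2^n1_{R_W},1_{R_W}}
      =\mathbb E\,\mu^2(R_W\cap X_w^2)
      \ge\mathbb E\sum_{i=1}^k\mu(Z_i\cap X_w)^2
      \ge\frac{(1-2\delta)^{2n}}k.
    \]
    Letting $n\to\infty$,
    the norm of $T_2$ on $L^2(R_W)$ is at least $1-4\delta$.
    As $T_2$ preserves positivity,
    there is a unit vector $\xi\ge0$ in $L^2(R_W)$ with $\ang{T_2\xi,\xi}>1-5\delta$.

    For Borel $B\subset W$,
    let $\xi_B:=1_{R_B}\xi$,
    and let
    \[
      m(B):=\|\xi_B\|^2,\qquad
      e(B):=\ang{(1-T_2)\xi_B,\xi_B}=\ang{(1-A_2)\xi_B,\xi_B}.
    \]
    Both are measures on $W$,
    with $m(W)=1$ and $e(W)<5\delta$.
    Call $B$ \emph{good} if $m(B)>0$ and $e(B)\le\sqrt\delta\,m(B)$;
    for instance,
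    $W$ is good.
    We claim that if $B$ is good,
    then both marginals of the probability measure $\lambda_B:=m(B)^{-1}\xi_B^2\,\mu^2$
    are within $\eta$ of $\mu$ in total variation.
    The first marginal is $\zeta^2\mu$,
    where $\zeta(x):=m(B)^{-1/2}\|\xi_B(x,\cdot)\|$.
    By the triangle inequality,
    $\|\zeta\circ s-\zeta\|\le m(B)^{-1/2}\|\xi_B\circ s-\xi_B\|$,
    so $\ang{(1-A)\zeta,\zeta}\le\sqrt\delta$.
    Since $\zeta$ is a nonnegative unit vector,
    \eqref{gap} gives
    \[
      \|\zeta-1\|^2\le2\Big\|\zeta-\int\zeta\,d\mu\Big\|^2\le\eta^2,
    \]
    and thus $\frac12\|\zeta^2-1\|_1\le\eta$.
    The same argument applies to the second marginal.

    Fix a countable basis of $W$,
    and call $B$ a \emph{cell} if it is an atom of the algebra generated by the first $n$ basic sets,
    for some $n$.
    The union of the cells with $e(B)>\sqrt\delta\,m(B)$ is the disjoint union of the maximal ones,
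    so it has $m$-measure less than $5\sqrt\delta$.
    Hence outside a set of $m$-measure less than $5\sqrt\delta$,
    every cell containing a given point $u\in W$ is good.

    Fix such a $u$,
    a compact set $K'\subset L$,
    and an open neighbourhood $O\subset W$ of $u$.
    There is a good cell $B\subset O$,
    and $F(y)\in OF(x)$ for $\lambda_B$-almost every $(x,y)$.
    Therefore
    \[
      \nu(K')-\eta
      \le\lambda_B\{(x,y):F(y)\in K'\}
      \le\nu\{p\in L_1:Op\cap K'\neq\varnothing\}+\eta.
    \]
    As $O$ shrinks to $u$,
    the set on the right decreases to $\{p\in L_1:up\in K'\}$.
    So $\nu(K')-u\nu(K')\le2\eta$,
    and thus $u\in M_r$.
    This shows that $m(M_r\cap W)>1-5\sqrt\delta$.

    Let $Z$ be the set of $x$ for which $\mu\{y:u(x,y)\in M_r\cap W_0\}>0$.
    Since $\lambda_W$ is absolutely continuous with respect to $\mu^2$,
    we have $\lambda_W(Z\times X)>1-5\sqrt\delta$,
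    and hence $\mu(Z)>1-5\sqrt\delta-\eta$.
    The set $Z$ does not depend on $\delta$,
    so it is conull.
  \end{proof}

  We use the lemma to show that $M_{1/4}\cap W\subset M_{1/8}$
  for some symmetric open neighbourhood $W\subset L_2$ of $1$.
  For $p\in L_3$,
  let $\psi(p):=\nu\{q:qp^{-1}\in M_{1/16}\}$.
  By Lemma \ref{Large},
  there is $c>0$ with $\nu\{\psi>c\}>3/4$.
  Let $\rho$ be the law of $qp^{-1}$ under $\nu\times\nu$.
  For every $u\in M_{1/4}$,
  we have $u\nu\{\psi>c\}>1/2$,
  so
  \[
    \rho(M_{1/16}u)=\int\psi(up)\,d\nu(p)\ge c/2.
  \]
  Suppose that $u_n\to1$ with $u_n\in M_{1/4}\setminus M_{1/8}$.
  No infinite family of the sets $M_{1/16}u_n$ is pairwise disjoint,
  so by Ramsey's theorem,
  we may pass to a subsequence along which they pairwise intersect.
  Then $u_nu_j^{-1}\in M_{1/8}$ for all $n$ and $j$.
  Letting $j\to\infty$ gives $u_n\in M_{1/8}$,
  a contradiction.
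  So $W$ exists.

  Let $M:=M_{1/4}\cap W=M_{1/8}\cap W$.
  Then $M$ is locally compact and $MM\cap W\subset M$,
  so $M$ is a locally compact local subgroup of $L$.
  Let $M'$ be given by Proposition \ref{LocallyCompact}.
  By Lemma \ref{Large},
  there is $p\in L_1$ such that
  \[
    Y:=\{x\in X:F(x)p^{-1}\in M'\}
  \]
  has positive measure.
  If $x,y\in Y$ lie in the same orbit,
  then by (ii),
  \[
    (F(y)p^{-1})(F(x)p^{-1})^{-1}=F(y)F(x)^{-1}\in\Pi.
  \]
  So $x\mapsto F(x)p^{-1}$ is a countable-to-one Borel homomorphism
  from the restriction of $E^X_\Gamma$ to $Y$ to a hyperfinite equivalence relation.
  Thus $E^X_\Gamma$ is hyperfinite on $Y$,
  which contradicts spectral gap.
\end{proof}

Two questions remain.
Spectral gap was used only to compare the marginals of the measures $\lambda_B$ with $\mu$,
and we do not know how to replace it by non-amenability.

\begin{qn}
  Let $G$ be a Polish group and let $N\tl G$ be such that $G/N$ is essentially countable.
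  Must $G/N$ be essentially hyperfinite?
  Must every countable Borel equivalence relation reducible to $G/N$ be measure-hyperfinite?
\end{qn}

\begin{qn}
  Is every essentially countable coset equivalence relation
  Borel reducible to the coset equivalence relation of a countable subgroup of some Polish group?
\end{qn}

\end{document}
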